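# Full concentration of idempotent polynomials on measurable sets for all non-even exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every p > 0 that is not an even integer, idempotent trigonometric polynomials with arbitrarily large gaps can concentrate all but an arbitrarily small fraction of their $L^p$ mass on any symmetric set of positive measure. This settles a problem of Bonami and Révész that was open for 0 < p ≤ 1. More generally, the distribution of the $L^p$ mass of a single idempotent can be prescribed as an arbitrary continuous function of p on any compact set of non-even exponents. For p ≠ 2 we prove that the concentration constants for open and measurable sets, and for idempotent and positive definite polynomials, all coincide. We also improve the known lower bound for every even p ≥ 4.

## 1. Known and new results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. An *idempotent* is a polynomial $\sum_{n\in H}e(nx)$ with $H\subset\mathbb Z$ finite and nonempty. Translating $H$ does not change the modulus, so one may equally require $H\subset\mathbb N$. The idempotent has *gaps $>N$* if distinct elements of $H$ differ by more than $N$. We call a nonzero trigonometric polynomial, in any number of variables, *positive definite* if its coefficients are nonnegative. Put

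$$\mu_{p,f}(E)=\frac{\int_E|f|^p}{\int_{\mathbb T}|f|^p},\qquad \Omega=(0,\infty)\setminus\{2,4,6,\dots\}.$$

Let $\Gamma_p(E)$ be the supremum of $\mu_{p,f}(E)$ over idempotents $f$. The levels of concentration are the following infima of $\Gamma_p(E)$ over symmetric sets $E=-E$:

- $c_p$, over nonempty open sets, and $c_p(a)$, over open sets containing $a$;
- $\gamma_p$, over sets of positive measure, and $\gamma_p(a)$, over measurable sets having $a$ as a density point.

A superscript $+$ denotes the same quantities for positive definite polynomials.

### Previous results

Déchamps-Gondim, Lust-Piquard and Queffélec [DLQ] proved $c_2=\sup_{x>0}2\sin^2x/(\pi x)=0.46\ldots$ and $c_2^+=1/2$. Anderson, Ash, Jones, Rider and Saffari [A] proved $\gamma_2=c_2$, and $\gamma_p>0$ for $p>1$. Bonami and Révész [BR1] proved the following, with arbitrarily large gaps.

- For $p\in\Omega$, one has $c_p=\gamma_p^+=1$.
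- For $p\in\Omega$ with $p>1$, one has $\gamma_p=1$. For $1/2<p\le1$, one has $\gamma_p>0$.
- For even $p\ge4$, one has $\beta_p\le\gamma_p\le 1/2$, where, with $\operatorname{sinc}x=(\sin x)/x$,

$$\beta_p=\sup_{L\in\mathbb N,\ 0<t<1/2}\ \frac{2\operatorname{sinc}(\pi t)^{Lp}}{\sum_{j\in\mathbb Z}\operatorname{sinc}(\pi jt)^{Lp}}.\tag{1}$$

Formula (1) gives their bounds $\gamma_4>0.495$ and $\gamma_{2k}>0.483$ for $k\ge3$. In the sequel [BR2] they proved $\gamma_1>0.96$ and suggested that $\gamma_1=1$. I know of no later improvement of these results.

The paper [BR1] leaves open whether $\gamma_p>0$ for $p\le1/2$, whether $\gamma_p=1$ for $1/2<p\le1$, whether $\gamma_p=c_p$ in general, and whether $\gamma_p(a)$ is upper semicontinuous in $a$.

### New results

**Theorem A.** *Let $K\subset\Omega$ be compact. Let $p\mapsto w_p$ be a continuous map from $K$ to $L^1(\mathbb T)$ such that each $w_p$ is an even probability density. Let $E_1,\dots,E_m\subset\mathbb T$ be measurable, and let $\varepsilon>0$. Then for every $N$ there is an idempotent $f$ with gaps $>N$ such that*

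$$\Big|\mu_{p,f}(E_i)-\int_{E_i}w_p\Big|<\varepsilon\qquad(p\in K,\ 1\le i\le m).$$

*The number of terms of $f$ can be chosen independently of $N$.*

**Corollary B.** *We have $\gamma_p=1$ for every $p\in\Omega$. Moreover:*

1. *For every symmetric $E$ of positive measure there is one sequence of idempotents $f_n$, with gaps $>n$, such that $\mu_{p,f_n}(E)\to1$ for all $p\in\Omega$, locally uniformly in $p$.*
2. *Let $p_1,\dots,p_m\in\Omega$ be distinct, let $E_1,\dots,E_m$ be symmetric sets of positive measure, and let $\varepsilon>0$. Then there are idempotents $f$ with arbitrarily large gaps such that $\mu_{p_i,f}(E_i)>1-\varepsilon$ for all $i$.*

For the first assertion, take $w_p=1_E/|E|$ and exhaust $\Omega$ by compact sets. For the second, take $K=\{p_1,\dots,p_m\}$ and $w_{p_i}=1_{E_i}/|E_i|$.

The range of exponents is optimal, since $\gamma_p\le1/2$ for even $p$. Evenness of $w_p$ is necessary, since $|f|$ is even.

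**Theorem C.** *Let $p>0$, $p\ne2$.*

1. *For every measurable $E$ we have $\Gamma_p(E)=\Gamma_p^+(E)$. This value is unchanged if the idempotents are required to have gaps $>N$.*
2. *For every $a\in\mathbb T$ we have $\gamma_p(a)=c_p(a)=\gamma_p^+(a)=c_p^+(a)$. Consequently $\gamma_p=c_p=\gamma_p^+=c_p^+$, and $\gamma_p(a)$ is upper semicontinuous.*

Together with the known case $p=2$, this gives $\gamma_p=c_p$ for all $p>0$. Theorem C itself fails at $p=2$, since $c_2<c_2^+$.

**Theorem D.** *Let $p\ge4$ be an even integer. If a nonzero $h\in L^2(\mathbb T)$ takes its values in the sector $\Sigma_p=\{re^{i\theta}:r\ge0,\ |\theta|\le\pi/(2p)\}$, then*

$$\gamma_p\ \ge\ R_p(h):=\frac{|\hat h(1)|^p+|\hat h(-1)|^p}{\sum_{j\in\mathbb Z}|\hat h(j)|^p}.\tag{2}$$

*Consequently $\gamma_p>\beta_p$ for every even $p\ge4$, and $\gamma_4>0.4963$.*

The exact value of $\gamma_p$ for even $p\geq4$ remains open.

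### Method

The restriction $p>1/2$ in [BR1] comes from Diophantine approximation, which we do not use. We keep the marginal integrals and Riesz products of [BR1], a device credited there to Tao.

The first new step is to use a peaking idempotent in an *auxiliary* variable to simulate arbitrary nonnegative coefficients (§2). The second is to show that, for non-even exponents, the logarithms of the attainable densities include all even continuous functions, up to normalization (§3). The proofs use only classical analysis.

## 2. From nonnegative coefficients to idempotents

For a nonzero continuous function $P(x,y)$ on $\mathbb T\times\mathbb T^d$, where $d\ge0$, define its *marginal* and *normalized marginal* by

$$M_P(p,x)=\int_{\mathbb T^d}|P(x,y)|^p\,dy,\qquad W_P(p,x)=\frac{M_P(p,x)}{\int_{\mathbb T}M_P(p,x')\,dx'}.$$

Both are continuous in $(p,x)$. For compact $K\subset(0,\infty)$, let $\mathcal C(K)$ be the closure in $C(K\times\mathbb T)$ of the set of all $W_P$, where $P$ is a positive definite polynomial and $d$ is arbitrary.

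If $P_n\to P\neq0$ uniformly, then $W_{P_n}\to W_P$ uniformly on $K\times\mathbb T$. Hence $W_P\in\mathcal C(K)$ also when $P$ is a nonzero absolutely convergent Fourier series with nonnegative coefficients.

Write $(P\otimes Q)(x,y,z)=P(x,y)Q(x,z)$. Then

$$M_{P\otimes Q}=M_PM_Q.\tag{3}$$

Call a polynomial *separated* if it has the form

$$Q(x,y)=\sum_{k=1}^s e(n_kx+m_k\cdot y)$$

with pairwise distinct $m_k\in\mathbb Z^d$. If $P$ and $Q$ are separated, so is $P\otimes Q$.

**Lemma 1.** *Let $Q$ be separated with $s$ terms, and put $f_q(x)=Q(x,qx,q^2x,\dots,q^dx)$. Given $N$, for all large integers $q$ the polynomial $f_q$ is an idempotent with $s$ terms and gaps $>N$. For each measurable $E$,*

$$\mu_{p,f_q}(E)\to\int_EW_Q(p,x)\,dx\qquad(q\to\infty),$$

*uniformly for $p$ in any compact set $K\subset(0,\infty)$.*

*Proof.* The difference of two frequencies of $f_q$ is a nonconstant polynomial in $q$. This proves the first assertion.

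Consider the functionals

$$G\mapsto\int_E\Big(G(x,qx,\dots,q^dx)-\int_{\mathbb T^d}G(x,y)\,dy\Big)dx$$

on $C(\mathbb T^{1+d})$. They have norm at most 2, and they tend to zero on each character by the Riemann–Lebesgue lemma. They therefore tend to zero uniformly on compact subsets of $C(\mathbb T^{1+d})$. Apply this to $\{|Q|^p:p\in K\}$, both for $E$ and for $\mathbb T$. ∎

The next lemma is a version, uniform in $p$, of the peaking construction of [BR1]. The polynomial $A$ below is taken from there, and $B$ is a variant of the polynomials of Mockenhaupt and Schlag [MS]. For $t\in\mathbb T$, we write $|t|$ for the distance to 0.

**Lemma 2.** *Let $K\subset(0,\infty)\setminus\{2\}$ be compact, and let $0<\delta<1/2$ and $\eta>0$. There is a separated polynomial $S(t,z)$ such that*

$$\int_{|t|\ge\delta}W_S(p,t)\,dt<\eta\qquad(p\in K).$$

*Proof.* Let $A(t,z)=1+e(z)+e(t+2z)$. Substitute $z=y-t/2$, put $v=2\cos2\pi y$, and pair $y$ with $y+1/2$. This gives

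$$M_A(p,t)=\frac12\int_0^1\Big[(1+v^2+2v\cos\pi t)^{p/2}+(1+v^2-2v\cos\pi t)^{p/2}\Big]dy.$$

For $p>2$, strict convexity shows that this is strictly increasing in $|\cos\pi t|$. Thus

$$M_A(p,t)<M_A(p,0)\qquad(p>2,\ t\ne0).\tag{4}$$

Next choose an integer $r\ge0$ with $2r+1>\frac12\max K$. Put $a=2r+1$, $b=2r+3$ and

$$B(t,z)=\big(1+e(rt+az)\big)\big(1+e((r+1)t+bz)\big).$$

This polynomial is separated. The Fourier coefficients $d_n=d_{-n}$ of $|1+e(y)|^p$ satisfy $d_0>0$ and, by integration by parts,

$$d_{n+1}=\frac{p/2-n}{p/2+n+1}\,d_n\qquad(n\ge0).$$

Since $\gcd(a,b)=1$ and $a(r+1)-br=1$, Parseval's identity gives

$$M_B(p,t)=\sum_{n\in\mathbb Z}d_{an}d_{bn}\,e(nt).$$

For $n\ge1$ and $p\in K$, the indices $an$ and $bn$ exceed $p/2$ and have the same parity. The recurrence shows that $d_{an}d_{bn}\ge0$, with strict inequality if $p\in\Omega$. Hence

$$M_B(p,t)\le M_B(p,0)\quad(p\in K),\qquad\text{strictly if }p<2\text{ and }t\ne0.\tag{5}$$

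The set $K\cap(0,2)$ is compact. So (4) and (5) show that, for a sufficiently large integer $\ell$, the function $G=M_AM_B^\ell$ satisfies $G(p,t)<G(p,0)$ whenever $p\in K$ and $|t|\ge\delta$.

By compactness there are $0<\rho<\rho'<1$ and $\delta'>0$ such that, for all $p\in K$, the ratio $G(p,t)/G(p,0)$ is at most $\rho$ for $|t|\ge\delta$ and at least $\rho'$ for $|t|\le\delta'$. Take $S=(A\otimes B^{\otimes\ell})^{\otimes n}$. By (3), the integral in the lemma is at most $(\rho/\rho')^n/(2\delta')$, which is less than $\eta$ for large $n$. ∎

**Proposition 3 (transference).** *Let $K\subset(0,\infty)\setminus\{2\}$ be compact and let $W\in\mathcal C(K)$. Given measurable sets $E_1,\dots,E_m$ and $\varepsilon>0$, there is an $s$ with the following property. For every $N$, some idempotent $f$ with $s$ terms and gaps $>N$ satisfies*

$$\Big|\mu_{p,f}(E_i)-\int_{E_i}W(p,x)\,dx\Big|<\varepsilon\qquad(p\in K,\ 1\le i\le m).$$

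*Proof.* By Lemma 1 it suffices to approximate $W$ uniformly by functions $W_Q$ with $Q$ separated. We may assume that $W=W_P$, where $P$ has nonnegative rational coefficients. After multiplying by a constant, we can write

$$P(x,y)=\sum_{k=1}^J e(n_kx+m_k\cdot y),$$

where repeated terms are allowed. Introduce a new variable $t$ to distinguish the terms:

$$\widetilde P(x,y,t)=\sum_{k=1}^Je(n_kx+m_k\cdot y+kt).$$

Let $S(t,z)=\sum_l e(a_lt+b_l\cdot z)$ be given by Lemma 2, and set

$$Q(x;y,t,z)=\widetilde P(x,y,t)\,S(t,z).$$

The frequencies of $Q$ in the auxiliary variables $(y,t,z)$ are $(m_k,k+a_l,b_l)$. The last entry determines $l$, and the middle entry then determines $k$. So $Q$ is separated.

Put $H(p,x,t)=\int|\widetilde P(x,y,t)|^p\,dy$. Then

$$\frac{M_Q(p,x)}{\int M_S(p,t)\,dt}=\int_{\mathbb T}H(p,x,t)\,W_S(p,t)\,dt.$$

The function $H$ does not depend on $S$ and is uniformly continuous on $K\times\mathbb T^2$. As $\delta,\eta\to0$, the right side therefore converges uniformly to $H(p,x,0)=M_P(p,x)$. Normalizing gives $W_Q\to W_P$ uniformly. ∎

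Taking $K=\{p\}$ and $W=W_P$, with $P$ a positive definite polynomial in $x$ alone, proves **Theorem C(1)**.

## 3. Proof of Theorem A

**Lemma 4.** *Let $J\subset(0,\infty)$ be a compact set containing no integer. The linear combinations with nonnegative coefficients of the functions $t\binom tr$, $r=1,2,\dots$, are dense in $C(J,\mathbb R)$.*

*Proof.* By the Hahn–Banach theorem, it suffices to show that a finite real measure $\sigma$ on $J$ is zero if

$$\int t\binom tr\,d\sigma(t)\ge0\qquad\text{for all }r\ge1.$$

The beta integral and the reflection formula give, for integers $r>t$,

$$\binom tr=(-1)^{r+1}\frac{\sin\pi t}{\pi}\int_0^1s^{r-t-1}(1-s)^t\,ds.$$

Put $d\tau(t)=t\sin(\pi t)\,d\sigma(t)$, and fix an integer $m>1+\max J$. Define

$$\Psi(s)=\int_J\Big(\frac{1-s}{s}\Big)^td\tau(t),\qquad\Phi(z)=\int_0^1s^{z-1}\Psi(s)\,ds.$$

The function $\Phi$ is bounded and holomorphic on $\operatorname{Re}z>m$, and it is real on the real axis. By hypothesis, $(-1)^{r+1}\Phi(r)\ge0$ for all integers $r>m$. So $\Phi$ has a zero $z_n\in[2n,2n+1]$ for every large $n$. Since $\sum1/z_n=\infty$, these zeros violate the Blaschke condition for the half-plane. Hence $\Phi\equiv0$.

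It follows that $s^m\Psi(s)$, which extends continuously to $[0,1]$, has all its moments equal to zero. Thus $\Psi=0$ on $(0,1)$, that is, $\int e^{\xi t}d\tau(t)=0$ for all real $\xi$. Differentiating at $\xi=0$ shows that all moments of $\tau$ vanish, so $\tau=0$. Since $t\sin\pi t$ has no zero on $J$, we get $\sigma=0$. ∎

**Proposition 5.** *Let $K\subset\Omega$ be compact. Let $W$ be a strictly positive continuous function on $K\times\mathbb T$ that is even in $x$ and satisfies $\int W(p,x)\,dx=1$ for every $p$. Then $W\in\mathcal C(K)$.*

*Proof.* Let $\mathcal U$ be the set of real functions $u\in C(K\times\mathbb T)$ such that

$$\frac{e^{u(p,x)}}{\int e^{u(p,x')}\,dx'}\in\mathcal C(K).$$

This set is uniformly closed and contains all continuous functions of $p$ alone. By (3), it is closed under addition. Replacing $P(x,y)$ by $P(nx,y)$ shows that it is also closed under $u(p,x)\mapsto u(p,nx)$ for $n\geq1$.

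Write $t=p/2$. We claim that

$$\lambda\,t\binom tr\cos2\pi x\in\mathcal U\qquad(\lambda>0,\ r\ge1).\tag{6}$$

We use a small-parameter trinomial of the kind used by Boas [B] for the majorant problem:

$$P_\delta(x,y)=1+\delta e(y)+\delta e(x+ry),\qquad0<\delta<1/4.$$

Expand $|P_\delta|^p=P_\delta^{\,t}\,\overline{P_\delta}^{\,t}$ by the binomial series. The expansion converges absolutely and uniformly for $p\in K$. Its terms are multiples of

$$\delta^{a+b+a'+b'}\,e\big((a-a')y+(b-b')(x+ry)\big),\qquad a,b,a',b'\ge0.$$

Such a term survives integration in $y$ only if $a'-a=r(b-b')$. If it also depends on $x$, its degree in $\delta$ is at least $r+1$. Equality holds only for $(a,b,a',b')=(0,1,r,0)$ and $(r,0,0,1)$. Each of these two terms has coefficient $t\binom tr$.

The mean of $M_{P_\delta}$ in $x$ is $1+O(\delta)$. Therefore, uniformly on $K\times\mathbb T$,

$$W_{P_\delta}(p,x)=1+2t\binom tr\delta^{r+1}\cos2\pi x+O(\delta^{r+2}).$$

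Take $\delta=(\lambda/(2n))^{1/(r+1)}$ and let $n\to\infty$. Then

$$W_{P_\delta}^{\,n}\to\exp\Big(\lambda t\binom tr\cos2\pi x\Big)$$

uniformly. After normalization, the left side is $W_{P_\delta^{\otimes n}}$. This proves (6).

Apply Lemma 4 with $J=K/2$. Together with (6), it gives $g(p)\cos2\pi x\in\mathcal U$ for every $g\in C(K,\mathbb R)$, with no restriction on sign. The closure properties of $\mathcal U$ now give

$$\sum_{n=0}^Mg_n(p)\cos2\pi nx\in\mathcal U\qquad\text{for all }g_0,\dots,g_M\in C(K,\mathbb R).$$

The Fejér means of $\log W$ in the variable $x$ have this form and converge uniformly to $\log W$. Hence $\log W\in\mathcal U$. ∎

*Proof of Theorem A.* Let $F_n$ be the Fejér kernel. The set $\{w_p:p\in K\}$ is compact in $L^1$. So, for large $n$ and small $\eta>0$, the function

$$W(p,x)=(1-\eta)(w_p*F_n)(x)+\eta$$

satisfies $\|W(p,\cdot)-w_p\|_1<\varepsilon/2$ for all $p\in K$. It belongs to $\mathcal C(K)$ by Proposition 5. Apply Proposition 3 with $\varepsilon/2$. ∎

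## 4. Proof of Theorem C(2)

By definition, both $c_p(a)$ and $\gamma_p^+(a)$ lie between $\gamma_p(a)$ and $c_p^+(a)$. It therefore suffices to prove $\Gamma_p(E)\ge c_p^+(a)$ whenever $E$ is symmetric and has $a$ as a density point.

Let $D_n(x)=\sum_{k=0}^{n-1}e(kx)$, fix an integer $L$ with $Lp\ge2$, and put $G_n=|D_n|^{Lp}/\int|D_n|^{Lp}$. We have $|D_n(x)|\le\min(n,1/(2|x|))$ everywhere, and $|D_n(x)|\ge2n/\pi$ for $|x|\le1/(2n)$. Hence

$$G_n(x)\le Cn\min\big(1,(n|x|)^{-2}\big),$$

with $C$ independent of $n$. For each $T>1$ and large $n$, this gives

$$\int_{\mathbb T\setminus E}G_n(x-a)\,dx\le Cn\,\big|[a-T/n,a+T/n]\setminus E\big|+\frac{2C}{T}.$$

The first term on the right tends to zero because $a$ is a density point. Given $\varepsilon>0$, we can therefore fix $n$ so that the set

$$U=\Big\{y\in\mathbb T:\int_EG_n(x-y)\,dx>1-\varepsilon\Big\}$$

contains $a$. This set is open and symmetric.

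Let $g$ be any positive definite polynomial on $\mathbb T$. Then $P(x,y)=D_n(x-y)^Lg(y)$ is positive definite, and $W_P(p,\cdot)=(G_n*|g|^p)/\int|g|^p$. Proposition 3 and Fubini's theorem give

$$\Gamma_p(E)\ge\int_EW_P(p,x)\,dx\ge(1-\varepsilon)\,\mu_{p,g}(U).$$

Taking the supremum over $g$ yields $\Gamma_p(E)\ge(1-\varepsilon)c_p^+(a)$. Letting $\varepsilon\to0$ proves the equality of the four local constants.

Each global constant is the infimum over $a$ of its local version, so the global constants are equal too. Finally, $c_p(a)$ is upper semicontinuous directly from its definition. ∎

## 5. Proof of Theorem D

### 5.1. Complex coefficients

We first show that idempotents can simulate complex coefficients in the sector $\Sigma_p$. The auxiliary function is of the type that gives the sharp constant in M. Riesz's conjugate function theorem; see Pichorides [P].

**Lemma 6.** *Let $p>2$, and let $f\ne0$ have an absolutely convergent Fourier series with all coefficients in $\Sigma_p$. Then $\Gamma_p(E)\ge\mu_{p,f}(E)$ for every symmetric measurable set $E$.*

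*Proof.* Put $\zeta=e^{i\pi/(2p)}$. Write $f=\zeta g_1+\bar\zeta g_2$, where $g_1$ and $g_2$ have nonnegative summable coefficients. Then $\overline{f(-x)}=\bar\zeta g_1(x)+\zeta g_2(x)$.

For $0<\rho<1$, the function $u(y)=(1-\rho e(y))^{-1/p}$ has nonnegative summable coefficients. Hence so does

$$P_\rho(x,y)=g_1(x)u(y)+g_2(x)\overline{u(y)}.$$

Put $Z_\rho=\int|1-\rho e(y)|^{-1}dy$, which tends to infinity as $\rho\to1$. Let $\nu_\rho$ be the probability measure $|u|^p\,dy/Z_\rho$, and let $\phi(y)=\arg(1-\rho e(y))\in(-\pi/2,\pi/2)$. Under $\nu_\rho$ the distribution of $\phi$ is symmetric, and

$$\int\cos\phi\,d\nu_\rho=\frac1{Z_\rho}\int\operatorname{Re}\frac1{1-\rho e(y)}\,dy=\frac1{Z_\rho}\to0.$$

So this distribution converges weakly to $\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$. Consequently, uniformly in $x$,

$$\frac{M_{P_\rho}(p,x)}{Z_\rho}=\int\big|g_1(x)e^{-i\phi/p}+g_2(x)e^{i\phi/p}\big|^pd\nu_\rho\ \longrightarrow\ \frac{|f(x)|^p+|f(-x)|^p}{2}.$$

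After normalization, the limit belongs to $\mathcal C(\{p\})$. Proposition 3 and the symmetry of $E$ finish the proof. ∎

### 5.2. Proof of inequality (2)

By Theorem C it suffices to show $\Gamma_p(U)\ge R_p(h)$ for every nonempty symmetric open set $U$. Choose an irrational $a\in U$. The Fejér mean

$$h_n(x)=\sum_{|j|<n}(1-|j|/n)\,\hat h(j)\,e(jx)$$

takes its values in $\Sigma_p$, because $\Sigma_p$ is a closed convex cone. The triangle function $\Delta(x)=\max(0,1-|x|/\delta)$ has nonnegative summable Fourier coefficients. Set

$$f(x)=\sum_{|j|<n}\hat h_n(j)\,\Delta(x+ja).$$

Then $\hat f(k)=\hat\Delta(k)\,h_n(ka)\in\Sigma_p$. For small $\delta$ the translates of $\Delta$ have disjoint supports, and those with $j=\pm1$ are supported in $U$. Lemma 6 gives

$$\Gamma_p(U)\ge R_p(h_n)\ge(1-1/n)^pR_p(h).$$

Let $n\to\infty$. ∎

### 5.3. Proof that $\gamma_p>\beta_p$

The quotient in (1) equals $R_p(h_{L,t})$, where $h_{L,t}$ is the $L$-fold convolution on $\mathbb T$ of the uniform probability density on $[-t/2,t/2]$.

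Take a maximizing sequence $(L_n,t_n)$. In (1) the numerator is at most 2 and the denominator is at least 1. Along this sequence the numerators are therefore bounded away from zero, and the denominators are bounded. Since $\operatorname{sinc}x\le e^{-x^2/6}$ on $(0,\pi)$, the numbers $L_nt_n^2$ are bounded. After passing to a subsequence, one of two cases holds.

- We have $L_n=L$ and $t_n\to t$. The Fourier coefficients converge to $\operatorname{sinc}(\pi jt)^L$.
- We have $L_n\to\infty$, and $L_nt_n^2$ converges. The Fourier coefficients converge to $e^{-\sigma j^2}$ for some $\sigma\ge0$.

Fatou's lemma excludes $t=0$ and $\sigma=0$. The limit is thus the coefficient sequence of a bounded even probability density $h$, which is either piecewise polynomial or a periodized Gaussian. We have $\hat h(1)>0$, and Fatou's lemma also gives $R_p(h)\ge\beta_p$.

Define the continuous real function

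$$v(x)=\frac{\cos2\pi x}{\hat h(1)}-\frac{h^{*(p-1)}(x)}{\sum_j\hat h(j)^p}.$$

Since $p$ is even and $\hat h$ is real and even, differentiation gives

$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log R_p\big((1+\varepsilon v)h\big)=p\int v^2h.$$

This integral is positive in both cases. In the first case, $h$ is positive on an interval, where the piecewise polynomial $h^{*(p-1)}$ cannot agree with a nonzero multiple of $\cos2\pi x$. In the second case, $h>0$ everywhere and $v(1/2)<0$.

For small $\varepsilon>0$, the function $(1+\varepsilon v)h$ is therefore nonnegative and satisfies $R_p((1+\varepsilon v)h)>\beta_p$. Apply (2). ∎

### 5.4. Proof that $\gamma_4>0.4963$

Let $\zeta=e^{i\pi/8}$ and

$$h=\sum_{k=0}^7a_k1_{[k/24,(k+1)/24)},\qquad(a_0,\dots,a_7)=(\bar\zeta,\bar\zeta,\bar\zeta,1,1,\zeta,\zeta,\zeta).$$

This function takes its values in $\Sigma_4$. We have $|\hat h(\pm1)|=\pi^{-1}\sin(\pi/24)\,S_\pm$, where

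$$S_+=2(\cos7.5^\circ+1+\cos15^\circ+\cos30^\circ)>7.64679,$$

$$S_-=2(\cos7.5^\circ+\cos45^\circ+\cos60^\circ+\cos75^\circ)>4.91474.$$

The sequence $b=a*a$ satisfies $b_{14-k}=\overline{b_k}$ and

$$(b_0,\dots,b_7)=\big(\bar\zeta^2,\ 2\bar\zeta^2,\ 3\bar\zeta^2,\ 2\bar\zeta^2+2\bar\zeta,\ \bar\zeta^2+4\bar\zeta,\ 4\bar\zeta+2,\ 2\bar\zeta+5,\ 8\big).$$

It follows that

$$A_0:=\sum|b_k|^2=240+104\cos\tfrac\pi8,$$

$$A_1:=\operatorname{Re}\sum b_k\overline{b_{k+1}}=196+136\cos\tfrac\pi8+2\sqrt2.$$

The function $h*h$ is continuous, piecewise linear and supported in $[0,2/3]$. Its value at the node $(k+1)/24$ is $b_k/24$. Hence

$$\sum_j|\hat h(j)|^4=\int|h*h|^2=\frac{2A_0+A_1}{3\cdot24^3}.$$

By (2),

$$\gamma_4\ \ge\ \frac{\operatorname{sinc}(\pi/24)^4\,(S_+^4+S_-^4)}{8\big(676+344\cos\frac\pi8+2\sqrt2\big)}\ >\ \frac{0.988635\times4002.58}{7973.15}\ >\ 0.4963.$$

This completes the proof of Theorem D. By Theorem C(1), all these lower bounds also hold with arbitrarily large gaps. ∎

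## References

[A] B. Anderson, J. M. Ash, R. L. Jones, D. G. Rider, B. Saffari, *Exponential sums with coefficients 0 or 1 and concentrated $L^p$ norms*, Ann. Inst. Fourier 57 (2007), 1377–1404.

[B] R. P. Boas, *Majorant problems for trigonometric series*, J. Analyse Math. 10 (1962/63), 253–271.

[BR1] A. Bonami, Sz. Gy. Révész, *Integral concentration of idempotent trigonometric polynomials with gaps*, Amer. J. Math. 131 (2009), 1065–1108; arXiv:0707.3023.

[BR2] A. Bonami, Sz. Gy. Révész, *Concentration of the integral norm of idempotents*, in Recent Developments in Fractals and Related Fields, Birkhäuser, 2010; arXiv:0811.4576.

[DLQ] M. Déchamps-Gondim, F. Lust-Piquard, H. Queffélec, *Estimations locales de sommes d'exponentielles*, C. R. Acad. Sci. Paris Sér. I 297 (1983).

[MS] G. Mockenhaupt, W. Schlag, *On the Hardy–Littlewood majorant problem for random sets*, J. Funct. Anal. 256 (2009), 1189–1237.

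[P] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.
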